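\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theor]{Remark}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ad}{{\mathrm{ad}}}

\title{Systoles of trialitarian hyperbolic manifolds}
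\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the growth of the systole along principal congruence covers of trialitarian arithmetic hyperbolic $7$-manifolds. We show that the systole is at least $(\frac{4}{21}-o(1))\log\vol$, and that the constant $\frac4{21}$ cannot be replaced by a larger one. The best constant previously published for closed hyperbolic $7$-manifolds is $\frac17$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{systole} $\sys(M)$ of a closed hyperbolic $n$-manifold $M$ is the length of its shortest closed geodesic. Asking how large it can be for a given volume is the hyperbolic version of the lattice sphere packing problem. Balls of radius $\sys(M)/2$ embed in $M$, so
$$\sys(M)\leq \frac{2}{n-1}\log\vol(M)+O(1).$$
In no dimension is it known whether this constant is attained.

The best examples come from arithmetic. Buser and Sarnak \cite{BS} found congruence covers of arithmetic surfaces whose systole grows like $\frac43\log\vol$. Katz, Schaps and Vishne \cite{KSV} extended this to all closed arithmetic surfaces and obtained the constant $\frac23$ in dimension three, and Makisumi \cite{Mak} proved that $\frac43$ is optimal for these covers of surfaces. In arbitrary dimension, Murillo \cite{Mur} showed that arithmetic manifolds defined by quadratic forms have congruence covers $M_I$ with
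$$\sys(M_I)\geq \frac{8}{n(n+1)}\log\vol(M_I)-O(1),$$
and in an appendix to that paper D\'oria and Murillo showed that this constant is sharp. The quaternionic case is treated in \cite{EKM}, logarithmic bounds for general locally symmetric spaces are given in \cite{LLM}, and \cite{Mur2} is a recent survey.

Dimension seven has an additional family of arithmetic hyperbolic manifolds, which exists because the Dynkin diagram $D_4$ has a symmetry of order three. These \emph{trialitarian} manifolds are all closed and are not defined by quadratic or skew-Hermitian forms (see for instance \cite{BC}). To our knowledge, the growth constant of the systole has not been determined for this family. We do so here, and the answer is larger than the value $\frac17$ which Murillo's formula would suggest.

In the following statements, $G$ is a trialitarian group over a totally real field $k$ and $M_I$ is the associated principal congruence manifold of level $I\subset\OO_k$. The definitions are recalled in Section \ref{sec:traces}.

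\begin{theor}\label{thm:lower}
For every $G$ and every $\varepsilon>0$, all ideals $I$ of sufficiently large norm satisfy
$$\sys(M_I)\geq\left(\frac4{21}-\varepsilon\right)\log\vol(M_I).$$
\end{theor}

The constant can also be compared with $\frac1{n-1}$. The number of closed geodesics of length at most $\ell$ has exponential growth rate $n-1$, so this is the constant one would expect if a normal subgroup of index $d$ contained each of them with probability $1/d$. Murillo's constant exceeds $\frac{1}{n-1}$ only for $n\leq5$, whereas $\frac4{21}>\frac16$.

The proof of Theorem \ref{thm:lower} uses Roth's theorem and is therefore ineffective. An effective version, with a constant still above $\frac16$, comes out along the way.

\begin{theor}\label{thm:effective}
For every $G$ there is a constant $C$ such that all ideals $I$ of sufficiently large norm satisfy
$$\sys(M_I)\geq\frac6{35}\log\vol(M_I)-C.$$
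\end{theor}

Our last result shows that Roth's theorem gives the right exponent.

\begin{theor}\label{thm:upper}
Suppose that $k=\Q$ and that $G$ is quasi-split over $\Q_p$ for every prime $p$. Then there are a constant $C$ and infinitely many positive integers $N$ with
$$\sys(M_N)\leq\frac4{21}\log\vol(M_N)+C.$$
Consequently
$$\liminf_{N\to\infty}\frac{\sys(M_N)}{\log\vol(M_N)}=\frac4{21}.$$
\end{theor}

There is such a group for every cubic field with a complex place (Remark \ref{rmk:existence}), so the constant in Theorem \ref{thm:lower} is optimal. We do not prove that it is attained by every individual trialitarian group.

As in \cite{BS,KSV,Mur}, the lower bounds come from congruences satisfied by traces. Here the three $8$-dimensional traces of an element $\gamma$ of level $I$ are conjugate numbers in a cubic extension of $k$. Their differences are square roots of determinants $\det(\rho(\gamma)-1)$, so they are divisible by $I^4$, and they do not vanish. The non-vanishing of a determinant of this kind was recently used to construct graphs of large girth \cite{girth,Bad}. What is specific to our situation is that two of the traces are much smaller than the third. A short geodesic therefore yields a very good approximation to a fixed cubic irrationality. For the upper bound we go in the opposite direction: we start from good approximations and build an element with prescribed traces.

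Section \ref{sec:traces} sets up notation and establishes the properties of traces that we need. The lower bounds are proved in Section \ref{sec:lower}. In Section \ref{sec:upper} we construct short geodesics and prove Theorem \ref{thm:upper}.

\section{Properties of traces}\label{sec:traces}

Let $k\subset\R$ be a totally real number field and $\bar k\subset\C$ its algebraic closure. Let $G$ be a simply connected, absolutely almost simple $k$-group of type $D_4$. Over $\bar k$ it has three irreducible representations $\rho_1,\rho_2,\rho_3$ of dimension $8$, with characters $\chi_1,\chi_2,\chi_3$. Its outer automorphisms induce all permutations of these. We call $G$ \emph{trialitarian} if
\begin{itemize}
\item $G(\R)\cong\Spin(7,1)$ and $G$ is compact at the other real places of $k$,
\item $\mathrm{Gal}(\bar k/k)$ permutes $\chi_1,\chi_2,\chi_3$ transitively.
\end{itemize}

Fix such a group and a $k$-embedding $G\subset\SL_m$. For a non-zero ideal $I\subset\OO_k$, of norm $\Nm(I)$, set
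$$\Gamma(I):=\{\gamma\in G(k)\cap\SL_m(\OO_k)\,:\,\gamma\equiv1\bmod I\},\qquad M_I:=\Gamma(I)\backslash\Hyp^7.$$
The group $\Gamma(I)$ is a cocompact lattice in $\Spin(7,1)$. We always assume that $\Nm(I)$ is large enough for it to be torsion-free. Then $M_I$ is a closed hyperbolic manifold, every $\gamma\neq1$ in $\Gamma(I)$ has a translation length $\ell(\gamma)>0$, and $\sys(M_I)$ is the least of these lengths.

Constants, including those implied by $\ll$, $\asymp$ and $O(\cdot)$, may depend on $G\subset \SL_m$ but not on $I$. By strong approximation \cite[Theorem 7.12]{PlR}, the index of $\Gamma(I)$ in $\Gamma(\OO_k)$ is the product of the corresponding local indices. If $\mathfrak p^a$ exactly divides $I$, with $a\geq 1$, the local index at $\mathfrak p$ is $\asymp\Nm(\mathfrak p)^{28a}$ because $\dim G=28$. For all but finitely many $\mathfrak p$ it is $\Nm(\mathfrak p)^{28a}(1+O(\Nm(\mathfrak p)^{-2}))$, by the order formula for finite semisimple groups. This gives the standard estimate
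\begin{equation}\label{eq:volume}
\log\vol(M_I)=28\log\Nm(I)+O(1).
\end{equation}

We choose the numbering so that $\rho_1$ is the vector representation of $\Spin(7,1)$, and we write $\chi_\ad$ for the adjoint character. An element $g\in\Spin(7,1)$ of translation length $\ell>0$ is conjugate to the product of a translation along a fixed geodesic and a rotation $h\in\Spin(6)\cong\SU(4)$ about it, and every pair $(\ell,h)$ occurs. In suitable bases
\begin{equation}\label{eq:blocks}
\rho_1(g)=e^{\ell}\oplus e^{-\ell}\oplus\Lambda^2h,\qquad
\rho_2(g)=e^{\ell/2}h\oplus e^{-\ell/2}\bar h,\qquad
\rho_3(g)=e^{\ell/2}\bar h\oplus e^{-\ell/2}h.
\end{equation}
With $t=\tr h\in\C$ and $s=\tr\Lambda^2h\in\R$, and using that the adjoint representation is $\Lambda^2\rho_1$, we get
\begin{equation}\label{eq:chars}
\chi_1=2\cosh\ell+s,\qquad \chi_2=\overline{\chi_3}=e^{\ell/2}t+e^{-\ell/2}\bar t,\qquad \chi_\ad=|t|^2+2s\cosh\ell.
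\end{equation}

Let $F$ be the field of definition of $\chi_1$. It is a cubic extension of $k$. We denote the conjugates of $y\in F$ over $k$ by $y_1=y,y_2,y_3$, numbered like the characters. By \eqref{eq:chars}, complex conjugation fixes $\chi_1$ and exchanges $\chi_2$ and $\chi_3$. So $y_1$ is real and $y_3=\overline{y_2}$, and $y_2$ is real only if $y\in k$. We normalize the traces by setting
$$\tau_j:=\chi_j-8.$$
For $\gamma\in G(k)$, the numbers $\tau_j(\gamma)$ are the three conjugates of an element $\tau(\gamma)\in F$.

\begin{lemma}\label{lem:det}
If $\{i,j,l\}=\{1,2,3\}$, then every $g\in G(\C)$ satisfies
$$(\tau_i(g)-\tau_j(g))^2=\det(\rho_l(g)-1).$$
\end{lemma}

\begin{proof}
After applying an outer automorphism we may assume that $l=1$. Both sides are regular class functions, so it is enough to compare them on a maximal torus. Use the usual coordinates $x_1,\dots,x_4$ on its Lie algebra. The weights of $\rho_1$ are the $\pm x_a$. Those of $\rho_2$ and $\rho_3$ are the $\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$, distributed according to the parity of the number of minus signs. Hence
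$$(\chi_2-\chi_3)^2=\prod_{a=1}^4\left(e^{x_a/2}-e^{-x_a/2}\right)^2=\prod_{a=1}^4(e^{x_a}-1)(e^{-x_a}-1).\qedhere$$
\end{proof}

Let $L\subset\bar k$ be a number field which contains the conjugates of $F$ over $k$ and over which the $\rho_j$ are defined.

\begin{prop}\label{prop:traces}
There is an integer $D\geq1$ with the following property. If $\gamma\in\Gamma(I)$ is non-trivial, then the numbers $\tau_j=\tau_j(\gamma)$ and $\ell=\ell(\gamma)$ satisfy:
\begin{enumerate}
\item[(a)] $D(\tau_i-\tau_j)\in I^4\OO_L$ for all $i,j$;
\item[(b)] $\tau_1,\tau_2,\tau_3$ are pairwise distinct;
\item[(c)] $\tau_1=e^\ell+O(1)$ and $|\tau_2|=|\tau_3|\ll e^{\ell/2}$;
\item[(d)] $|\sigma(\tau_j)|\leq16$ for every embedding $\sigma:L\to\C$ which is not the identity on $k$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The entries of $\rho_l(g)-1$ are polynomials in the entries of $g-1$, with coefficients in $L$ and no constant term. Let $D_0$ be a common denominator of these coefficients. The $8\times 8$ matrix $D_0(\rho_l(\gamma)-1)$ has entries in $I\OO_L$, so $D_0^8(\tau_i-\tau_j)^2\in I^8\OO_L$ by Lemma \ref{lem:det}. Comparing valuations, we see that $D=D_0^4$ works.

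(b) By \eqref{eq:blocks}, the eigenvalues of $\rho_3(\gamma)$ have modulus $e^{\pm\ell/2}\neq1$. Lemma \ref{lem:det} then gives $\tau_1\neq\tau_2$. So $\tau(\gamma)$ is not in $k$. It therefore generates the cubic extension $F$, and its three conjugates are distinct.

Part (c) is read off from \eqref{eq:chars}. In (d), the number $\sigma(\tau_j)+8$ is the trace of an element of a compact group in a representation of dimension $8$.
\end{proof}

\begin{rmk}
Part (b) is where triality is needed. A lattice defined by a quadratic form contains pure translations at every level, and these have $\tau_2=\tau_3$.
\end{rmk}

\section{Lower bounds on the systole}\label{sec:lower}

We start with the effective bound, which comes from the discriminant of $\tau(\gamma)$.

\begin{prop}\label{prop:effective}
We have $\sys(M_I)\geq\frac{24}5\log\Nm(I)-O(1)$.
\end{prop}

\begin{proof}
Let $\gamma\in\Gamma(I)$ be non-trivial and keep the notation of Proposition \ref{prop:traces}. The number
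$$\Delta:=D^6(\tau_1-\tau_2)^2(\tau_1-\tau_3)^2(\tau_2-\tau_3)^2$$
belongs to $k$. By (a) and (b) it is a non-zero element of $I^{24}$. By (c) we have $|\Delta|\ll e^{5\ell}$, and by (d) its images under the other embeddings of $k$ are bounded. Therefore
$$\Nm(I)^{24}\leq|\Nm_{k/\Q}(\Delta)|\ll e^{5\ell}.\qedhere$$
\end{proof}

To improve on this we use Roth's theorem over number fields. For $b,c\in\OO_k$ with $c\neq0$, the height of $b/c$ relative to $k$ is
$$H_k(b/c)=\frac{\prod_{\sigma:k\to\R}\max(|\sigma(b)|,|\sigma(c)|)}{\Nm(b\OO_k+c\OO_k)}.$$

\begin{theor}[Roth, see {\cite[Theorem 6.2.3]{BG}}]\label{thm:roth}
Let $\beta\notin k$ be a real algebraic number and let $\varepsilon>0$. There is a constant $\kappa>0$ such that
$$|\beta-x|\geq\kappa\, H_k(x)^{-2-\varepsilon}\qquad\text{for all }x\in k.$$
\end{theor}

\begin{prop}\label{prop:lower}
We have $\sys(M_I)\geq\left(\frac{16}3-o(1)\right)\log\Nm(I)$ as $\Nm(I)\to\infty$.
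\end{prop}

\begin{proof}
Fix a generator $\theta$ of $F$ over $k$ and set
$$\beta:=\theta_2+\theta_3=\Tr_{F/k}(\theta)-\theta_1.$$
This is a real algebraic number which is not in $k$. Let $\gamma\in\Gamma(I)$ be non-trivial. By Proposition \ref{prop:effective}, we may assume that $\ell=\ell(\gamma)$ is large. Write
$$\tau(\gamma)=a+b\theta+c\theta^2,\qquad a,b,c\in k.$$
Then
\begin{equation}\label{eq:bc}
\frac{\tau_2-\tau_3}{\theta_2-\theta_3}=b+c\beta,\qquad
\frac{\tau_1-\tau_2}{\theta_1-\theta_2}=(b+c\beta)+c(\theta_1-\theta_3).
\end{equation}
Proposition \ref{prop:traces}(c) gives, in turn, $|b+c\beta|\ll e^{\ell/2}$, $|c|\asymp e^\ell$ and $|b|\ll e^\ell$. In particular $c\neq 0$, and $x:=-b/c$ satisfies
$$|\beta-x|\ll e^{-\ell/2}.$$

We now bound the height of $x$. By \eqref{eq:bc}, $b$ and $c$ are fixed $L$-linear combinations of $\tau_1-\tau_2$ and $\tau_2-\tau_3$. By Proposition \ref{prop:traces}(a), there is a fixed integer $D'\geq1$ such that $D'b$ and $D'c$ lie in $I^4\OO_L\cap k=I^4$. By part (d), their images under the other embeddings of $k$ are bounded. So
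$$H_k(x)\ll e^\ell\,\Nm(I)^{-4}.$$
For any $\varepsilon>0$, Theorem \ref{thm:roth} now yields a constant $C_\varepsilon$ with
$$-\frac{\ell}{2}\geq-(2+\varepsilon)\bigl(\ell-4\log\Nm(I)\bigr)-C_\varepsilon,$$
that is
$$\left(\frac32+\varepsilon\right)\ell\geq(8+4\varepsilon)\log\Nm(I)-C_\varepsilon.$$
As $\varepsilon$ is arbitrary, the proposition follows.
\end{proof}

In view of \eqref{eq:volume}, Propositions \ref{prop:lower} and \ref{prop:effective} prove Theorems \ref{thm:lower} and \ref{thm:effective}.

\section{Upper bound on the systole}\label{sec:upper}

Throughout this section $k=\Q$, and $G$ is quasi-split over $\Q_p$ for every prime $p$.

\begin{rmk}\label{rmk:existence}
Every cubic field $F$ with a complex place arises from such a group. Indeed, the quasi-split group of type $D_4$ attached to $F$ has real points $\Spin(5,3)$, of which $\Spin(7,1)$ is an inner form. By \cite[Theorem 1]{PR}, there is an inner form over $\Q$ with prescribed completions at all places except one prime. Choose this prime to be inert in $F$. There every inner form is automatically quasi-split.
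\end{rmk}

Our aim is to find elements of $\Gamma(N)$ of length at most $\frac{16}3\log N+O(1)$. We specify their conjugacy classes by the values of characters. We first give conditions under which a class occurs at each place, then conditions under which it occurs in $\Gamma(N)$, and finally choose levels $N$ for which all the conditions can be met.

Define
$$w:=\chi_\ad-28-2(\tau_1+\tau_2+\tau_3),\qquad \pi:=(\tau,w).$$
The map $\pi$ is defined over $\Q$ and sends $G(\Q_v)$ to $(F\otimes\Q_v)\times\Q_v$ for every place $v$. Over $\bar\Q$ it differs from the map given by the four fundamental characters $\chi_1,\chi_2,\chi_3,\chi_\ad$ by an affine change of coordinates which is invertible over $\Z$. We will only use classes with $w=0$.

Recall that an element is \emph{regular} if its centralizer has dimension $4$. By Steinberg \cite{St}, over an algebraically closed field:
\begin{itemize}
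\item every fibre of $\pi$ contains exactly one regular conjugacy class, and if this class is semisimple then it is the whole fibre;
\item the differential of $\pi$ is surjective at every regular element.
\end{itemize}
We give $G$ the integral structure induced by $\SL_m$. For all large $p$, it is a simply connected semisimple group over $\Z_p$, the map $\pi$ is defined over $\Z_p$, and these statements also hold for its reduction modulo $p$. We write $K_p=G(\Z_p)$, and $K_p(N)$ for the subgroup of elements congruent to $1$ modulo $N$.

\subsection{The real place}

\begin{lemma}\label{lem:real}
There is $\eta>0$ with the following property. If $\alpha\in F$ satisfies
\begin{equation}\label{eq:real}
\alpha_1>\eta^{-2}\qquad\text{and}\qquad\left|\frac{\alpha_2}{\sqrt{\alpha_1}}-1\right|<\eta,
\end{equation}
then there is $g\in G(\R)$ with $\pi(g)=(\alpha,0)$ and $0<\ell(g)\leq\log(2\alpha_1)$.
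\end{lemma}

\begin{proof}
We use the notation of \eqref{eq:chars}. The characteristic polynomial of $h$ is
$$z^4-tz^3+sz^2-\bar tz+1.$$
For $(t,s)=(1,2)$ it equals $(z^2+1)(z^2-z+1)$ and has four distinct roots on the unit circle. For any $(t,s)\in\C\times\R$ its roots are permuted by $z\mapsto1/\bar z$, so they stay on the unit circle when $(t,s)$ is near $(1,2)$. All such pairs therefore come from elements of $\SU(4)$.

Set $r=e^{-\ell/2}$. By \eqref{eq:chars}, the quantities $r^2\tau_1$, $r\tau_2$ and $r^2w$ are polynomials in $r,t,\bar t,s$. At $r=0$ their values are $1$, $t$ and $s-2$. Hence the map
$$\Phi(r,t,s):=\left(\frac{r}{\sqrt{r^2\tau_1}},\ \frac{r\tau_2}{\sqrt{r^2\tau_1}},\ \frac{r^2w}{r^2\tau_1}\right)\in\R\times\C\times\R$$
is smooth near $(0,1,2)$ and satisfies $\Phi(0,t,s)=(0,t,s-2)$. Its first coordinate has the sign of $r$, and has derivative $1$ with respect to $r$ at $r=0$. So $\Phi$ maps a small neighborhood of $(0,1,2)$, on which $r^2\tau_1\geq\frac12$, onto a neighborhood of $(0,1,0)$.

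If $\eta$ is small, this last neighborhood contains $(1/\sqrt{\alpha_1},\alpha_2/\sqrt{\alpha_1},0)$. A preimage has $r>0$ and defines an element $g$ with $\tau_1=\alpha_1$, $\tau_2=\alpha_2$, $w=0$ and $e^{\ell}=r^{-2}\leq2\alpha_1$.
\end{proof}

\subsection{The finite places}

We need to understand $\pi$ near the identity. Let $F^0\subset F$ be the space of elements of trace zero, and consider the map $f=(f_2,f_4,f_6)$ from $G$ to the affine space $\Q\times F^0\times\Q$ given by
$$f_2:=\Tr\tau,\qquad f_4:=3\tau-\Tr\tau,\qquad f_6:=w-\frac{(\Tr\tau)^2}{36},$$
where $\Tr=\Tr_{F/\Q}$. The maps $f$ and $\pi$ determine each other. Let $\mathfrak g$ be the Lie algebra of $G$.

\begin{lemma}\label{lem:taylor}
For $j=2,4,6$, the Taylor series of $X\mapsto f_j(\exp X)$ starts with a term $P_j(X)$ of degree $j$. The four coordinates of $P=(P_2,P_4,P_6)$ generate the algebra of invariant polynomials on $\mathfrak g$.
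\end{lemma}

\begin{proof}
By Chevalley's restriction theorem, it is enough to work on a Cartan subalgebra over $\C$. Take coordinates as in Lemma \ref{lem:det} and set $S_j=\sum_a x_a^j$. We have
$$\chi_1=\sum_a2\cosh x_a,\qquad\chi_2+\chi_3=\prod_a2\cosh\frac{x_a}2,\qquad \chi_\ad(g)=\frac{\chi_1(g)^2-\chi_1(g^2)}2.$$
Up to terms of degree at least $8$, this gives
\begin{align*}
\tau_1&=S_2+\frac{S_4}{12}+\frac{S_6}{360},\\
\tau_2+\tau_3&=2S_2+\left(\frac{S_2^2}8-\frac{S_4}{12}\right)+\left(\frac{S_6}{180}-\frac{S_2S_4}{96}+\frac{S_2^3}{192}\right),\\
\chi_\ad-28&=6S_2+\frac{S_2^2}2+\left(\frac{S_2S_4}{12}-\frac{S_6}{15}\right).
\end{align*}
Moreover $\tau_2-\tau_3=\pm x_1x_2x_3x_4$ up to terms of degree at least $6$. It follows that the series have the stated orders, with
$$P_2=3S_2,\qquad P_6=-\frac{S_6}{12}+\frac{5S_2S_4}{48}-\frac{S_2^3}{32},$$
and that in the coordinates $y_1$ and $y_2-y_3$ on $F^0\otimes\C$ we have
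$$P_4=\left(\frac{S_4}4-\frac{S_2^2}8,\ \pm3x_1x_2x_3x_4\right).$$
The invariants of the Weyl group of $D_4$ are generated by $S_2,S_4,S_6$ and $x_1x_2x_3x_4$, which proves the lemma.
\end{proof}

By Kostant \cite{Kos}, every geometric fibre of $P$ contains exactly one regular orbit, and the differential of $P$ is surjective at regular elements. The same holds modulo all large primes (see also \cite{Vel}).

\begin{prop}\label{prop:finite}
There is an integer $Q_0\geq1$ with the following property. Let $N\geq1$ be prime to $Q_0$ and let
$$\alpha=N^3u+N^4y,\qquad u\in\Z,\ y\in\OO_F,$$
be divisible by $Q_0$. Then $(\alpha,0)\in\pi(K_p(N))$ for every prime $p$.
\end{prop}

\begin{proof}
Fix $p_0\geq 11$ such that all primes $p>p_0$ are unramified in $F$ and large enough for the statements above on $\pi$ and $P$ to hold. We distinguish three cases.

\underline{Case 1:} $p\leq p_0$.

As $G$ is quasi-split over $\Q_p$, the group $G(\Q_p)$ contains a regular unipotent element. A suitable power of it lies in $K_p$ and is still regular unipotent. At this element $\pi$ vanishes and is a submersion, so $\pi(K_p)$ contains a neighborhood of $(0,0)$. We take $Q_0$ to be a sufficiently high power of $\prod_{p\leq p_0}p$. Then $(\alpha,0)\in\pi(K_p)$, and $K_p(N)=K_p$ because $p\nmid N$.

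\underline{Case 2:} $p>p_0$ and $p\nmid N$.

Over $\bar\F_p$, the regular elements in the fibre of $\pi$ above $(\alpha,0)$ form one orbit of a connected group, and this orbit is stable under Frobenius. By Lang's theorem it contains a point of $G(\F_p)$. By Hensel's lemma, this point lifts to an element of $K_p=K_p(N)$ with image $(\alpha,0)$.

\underline{Case 3:} $p>p_0$ and $p\mid N$.

For $X\in\mathfrak g(\Z_p)$ we have $\exp(NX)\in K_p(N)$. Consider the map
$$\Psi(X):=\left(N^{-2}f_2,\ N^{-4}f_4,\ N^{-6}f_6\right)(\exp(NX)).$$
The term of degree $n$ in $f_j(\exp X)$ has coefficients in $\frac1{n!}\Z_p$. For $n>j$, the number $N^{n-j}/n!$ is divisible by $p$, since $j\leq6$ and $p>11$, and it tends to $0$ in $\Z_p$ as $n\to\infty$. So $\Psi$ is given by convergent power series with coefficients in $\Z_p$, and $\Psi\equiv P$ modulo $p$.

By Lang's theorem, the fibre of $P$ above any $\F_p$-point contains a regular element of $\mathfrak g(\F_p)$. Hensel's lemma then shows that $\Psi$ maps $\mathfrak g(\Z_p)$ onto the set of all $p$-integral points of its target. If $\pi=(\alpha,0)$, then
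$$\left(N^{-2}f_2,\ N^{-4}f_4,\ N^{-6}f_6\right)=\left(N(3u+N\Tr y),\ \ 3y-\Tr y,\ \ -\frac{(3u+N\Tr y)^2}{36}\right).$$
This point is $p$-integral, so it is in the image of $\Psi$, as required.
\end{proof}

\subsection{From local to global}

Suppose that the fibre of $\pi$ above a rational point is a regular semisimple class. The centralizers of its elements are maximal tori which are canonically identified with each other, and they descend to a torus $T$ over $\Q$. If $g\in G(\Q_v)$ lies in the class, its centralizer is isomorphic to $T$ over $\Q_v$. We use the following special case of a theorem of Langlands and Kottwitz. The general obstruction lies in the torsion subgroup of the group of coinvariants which appears in the statement.

\begin{theor}[{\cite[Theorem 6.6]{Kot}}]\label{thm:kottwitz}
In this situation, assume that the cocharacter lattice $X_*(T)$ has trivial coinvariants under $\mathrm{Gal}(\bar\Q/\Q)$. Then every element of $G(\A)$ whose components all lie in the class is conjugate under $G(\A)$ to an element of $G(\Q)$.
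\end{theor}

The hypotheses can be enforced by a single congruence condition.

\begin{lemma}\label{lem:auxiliary}
There are a prime $q\nmid Q_0$ and an element $\alpha_q\in\OO_F$ such that, for every $\alpha\in\alpha_q+q\OO_F$, the fibre of $\pi$ above $(\alpha,0)$ is a regular semisimple class and $X_*(T)$ has trivial coinvariants.
\end{lemma}

\begin{proof}
Let $q$ be a large prime which is inert in $F$. Then $G(\F_q)$ is the triality group ${}^3D_4(q)$. Over $\F_q$, the group $G$ has a maximal torus $T_q$ with $q^4-q^2+1$ rational points, for which Frobenius acts on the cocharacter lattice with characteristic polynomial $z^4-z^2+1$ (see \cite{DM}).

We claim that the restriction of $w$ to $T_q$ is geometrically irreducible. It is a Laurent polynomial whose Newton polytope is the convex hull of the roots, which is the regular $24$-cell. The $2$-faces of this polytope are triangles, so its Minkowski summands are points or homothetic copies of it \cite{She}. Its edges are translates of roots, and roots are primitive in the weight lattice. A summand which is a lattice polytope is therefore a point or a translate of the whole polytope. Since Newton polytopes add under multiplication, the claim follows.

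The Newton polytope also shows that $w$ does not divide $\mu-1$ for any root $\mu$ of $T_q$. So the non-regular elements form a proper subvariety of the threefold $\{w=0\}\subset T_q$. These varieties have bounded complexity as $q$ varies. By the Lang--Weil estimate \cite{LW}, for $q$ large there is a regular element $\bar g\in T_q(\F_q)$ with $w(\bar g)=0$. Let $\alpha_q\in\OO_F$ be a lift of $\tau(\bar g)$.

Lift $T_q$ to a maximal torus $\mathcal T$ of $G$ over $\Z_q$. The restriction of $\pi$ to $\mathcal T$ is \'etale at $\bar g$. So if $\alpha\equiv\alpha_q\bmod q$, then $\bar g$ lifts to a regular element $g\in\mathcal T(\Z_q)$ with $\pi(g)=(\alpha,0)$. The fibre is therefore a regular semisimple class, and $T\cong\mathcal T$ over $\Q_q$. The coinvariants of $X_*(T)$ under a Frobenius element at $q$ have order $1^4-1^2+1=1$, and the coinvariants under the whole Galois group are a quotient of these.
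\end{proof}

Set $Q=qQ_0$ and choose $\alpha_0\in Q_0\OO_F$ with $\alpha_0\equiv\alpha_q\bmod q$. We can now collect what we have proved.

\begin{prop}\label{prop:global}
Let $N\geq1$, $u\in\Z$ and $y\in\OO_F$ satisfy
\begin{equation}\label{eq:congruences}
N\equiv1,\qquad u\equiv0,\qquad y\equiv\alpha_0\pmod Q,
\end{equation}
and suppose that $\alpha=N^3u+N^4y$ satisfies \eqref{eq:real}. Then $\Gamma(N)$ contains an element $\gamma$ with $0<\ell(\gamma)\leq\log(2\alpha_1)$.
\end{prop}

\begin{proof}
We have $\alpha\equiv\alpha_0\bmod Q$. Let $U=G(\R)\times\prod_pK_p(N)$. By Lemma \ref{lem:real} and Proposition \ref{prop:finite}, there is $g=(g_v)\in U$ with $\pi(g_v)=(\alpha,0)$ for every $v$ and $0<\ell(g_\infty)\leq\log(2\alpha_1)$. By Lemma \ref{lem:auxiliary} and Theorem \ref{thm:kottwitz}, there is $x\in G(\A)$ with $xgx^{-1}\in G(\Q)$. Strong approximation gives $G(\A)=G(\Q)U$, so after multiplying $x$ on the left by a rational element we may assume that $x\in U$. Then $\gamma=xgx^{-1}$ lies in $G(\Q)\cap U=\Gamma(N)$, and it is conjugate to $g_\infty$ in $G(\R)$.
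\end{proof}

\subsection{Choice of the level}

It remains to solve \eqref{eq:real} and \eqref{eq:congruences} with $\alpha_1\ll N^{16/3}$. We will apply the following elementary lemma twice.

\begin{lemma}\label{lem:plane}
Let $\Lambda\subset\R^2$ be a lattice of covolume $V$ and let $0<X_1\leq X_2$. Suppose that $\Lambda$ has no non-zero point $(a,b)$ with $|a|\leq X_1$ and $|b|\leq V/X_2$. Then there is $X\in[X_1,X_2]$ such that every translate of the rectangle
$$[-QX,QX]\times[-QV/X,QV/X]$$
meets every coset of $Q\Lambda$.
\end{lemma}

\begin{proof}
Set $R_X=[-X,X]\times[-V/X,V/X]$. For each pair $\pm e$ of primitive vectors of $\Lambda$, the values $X\in[X_1,X_2]$ with $e\in R_X$ form a closed interval. Only finitely many of these intervals are non-empty. They cover $[X_1,X_2]$ by Minkowski's theorem, and by hypothesis none of them is all of $[X_1,X_2]$. So two of them meet, and some $R_X$ contains linearly independent vectors $e,e'\in\Lambda$. It then contains the parallelogram $\{ae+be':|a|,|b|\leq\frac12\}$, whose translates by $\Lambda$ cover the plane. Scaling by $Q$ gives the result.
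\end{proof}

\begin{prop}\label{prop:level}
There are triples $(N,u,y)$ satisfying \eqref{eq:congruences}, with $N$ arbitrarily large, such that $\alpha=N^3u+N^4y$ satisfies \eqref{eq:real} and $\alpha_1\ll N^{16/3}$.
\end{prop}

\begin{proof}
We choose $y$ first, and the level afterwards.

\underline{Choice of $y$}

The map $y\mapsto(y_1-\re y_2,\ \im y_2)$ has kernel $\Z$ and sends $\OO_F$ onto a lattice in $\R^2$. No non-zero point of this lattice has second coordinate zero, because $y_2$ is real only for rational $y$. So for every $X_1$, the hypothesis of Lemma \ref{lem:plane} holds if $X_2$ is large enough. We apply the lemma to the rectangle centered at $(2QX,0)$ and let $X_1$ tend to infinity. This produces a constant $C_1$ and a sequence of elements $y\in\alpha_0+Q\OO_F$ with
\begin{equation}\label{eq:y}
Y:=y_1-\re y_2\longrightarrow+\infty,\qquad|\im y_2|\leq\frac{C_1}Y.
\end{equation}
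Set $\xi=\re y_2$. All asymptotic notation below refers to this sequence.

\underline{Choice of $N$ and $u$}

Consider the lattice $\Lambda=\{(j,a+j\xi):j,a\in\Z\}$, which has covolume $1$. We claim that for large $Y$ it satisfies the hypothesis of Lemma \ref{lem:plane} with $X_1=Y^{3/10}$ and $X_2=Y^{7/10}$. Suppose that $(j,a)\neq(0,0)$ has $|j|\leq Y^{3/10}$ and $|a+j\xi|\leq Y^{-7/10}$. The algebraic integer $z=a+jy$ is non-zero, since $y\notin\Q$. By \eqref{eq:y},
$$|z_1|=|a+j\xi+jY|\ll Y^{13/10},\qquad|z_2|\leq|a+j\xi|+|j|\,|\im y_2|\ll Y^{-7/10}.$$
Hence $1\leq|\Nm_{F/\Q}(z)|=|z_1||z_2|^2\ll Y^{-1/10}$, which is false for large $Y$. This proves the claim.

Fix $\delta>0$ with $C_1\delta^2<\eta/2$. We apply Lemma \ref{lem:plane} to the coset $(1,\xi)+Q\Lambda$ and the rectangle centered at $(\delta Y^{3/4},\delta^{-1}Y^{-1/4})$. We obtain integers $N\equiv1$ and $u\equiv0\bmod Q$ with
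$$|N-\delta Y^{3/4}|\leq QY^{7/10},\qquad|u+N\xi-\delta^{-1}Y^{-1/4}|\leq QY^{-3/10}.$$
In particular
$$N\sim\delta Y^{3/4}\qquad\text{and}\qquad u+N\xi\sim\frac{\sqrt Y}N.$$

\underline{Size of $\alpha$}

The conjugates of $\alpha=N^3u+N^4y$ are
$$\alpha_1=N^3(u+N\xi)+N^4Y\sim N^4Y,\qquad\alpha_2=N^3(u+N\xi)+iN^4\im y_2.$$
It follows that
$$\frac{\re\alpha_2}{\sqrt{\alpha_1}}\longrightarrow1,\qquad\frac{|\im\alpha_2|}{\sqrt{\alpha_1}}\leq(1+o(1))\frac{C_1N^2}{Y^{3/2}}=C_1\delta^2+o(1).$$
So \eqref{eq:real} holds for large $Y$. Finally $Y\asymp N^{4/3}$, and therefore $\alpha_1\asymp N^{16/3}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

By Propositions \ref{prop:global} and \ref{prop:level}, there are infinitely many $N$ with
$$\sys(M_N)\leq\frac{16}3\log N+O(1).$$
By \eqref{eq:volume}, the right-hand side is $\frac4{21}\log\vol(M_N)+O(1)$. This is the first assertion, and together with Theorem \ref{thm:lower} it gives the value of the lower limit. \qed

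\end{document}
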